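# Proper Bayes and admissible minimax estimators of a normal mean matrix with unknown covariance matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yuasa and Kubokawa found closed-form generalized Bayes minimax estimators of an $m\times p$ normal mean matrix whose covariance matrix is unknown. Their priors are improper, and admissibility was not established. We extend their minimaxity theorem to a larger closed-form family that contains proper Bayes, and hence admissible, minimax estimators. We also give explicit admissible estimators dominating the usual one whenever $mp\ge3$ and the Wishart degrees of freedom satisfy $n\ge Cp$, where $C$ is an absolute constant. These estimators are proper Bayes when $mp\ge5$. Finally, we give a dominance condition for Yuasa and Kubokawa's covariance estimator in the case $m\ge p$, which they left open.

## 1. The problem and previous results

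Let $X\sim N_{m\times p}(\Theta,I_m\otimes\Sigma)$ and $S\sim W_p(n,\Sigma)$ be independent, with $n\ge p$. Both $\Theta$ and $\Sigma\succ0$ are unknown. Write $U=X^\top X$. The matrix loss of an estimator $\delta$ is
$$L(\delta)=(\delta-\Theta)\Sigma^{-1}(\delta-\Theta)^\top,$$
and its scalar loss is $\operatorname{tr}L(\delta)$. The estimator $X$ has $E L(X)=pI_m$ and is minimax for the scalar loss.

Unless stated otherwise, the loss is the scalar loss, and admissibility is among all estimators. Taking traces shows that this implies admissibility for the matrix loss. If $mp\le2$, then $X$ cannot be dominated, since it is admissible for each fixed $\Sigma$ [12].

The best previous results are as follows.

* **Known covariance.** Strawderman [14] found proper Bayes minimax estimators in dimension at least five. Tsukuma [16] found admissible minimax matrix shrinkage estimators.
* **One unknown variance** (our case $p=1$). Strawderman [15] found proper Bayes minimax estimators for $m\ge5$ and sufficiently large $n$. Maruyama and Strawderman [10, 11] found admissible minimax estimators for all $m\ge3$ and $n\ge2$, including a closed-form estimator from [8].
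* **Unknown covariance matrix.** Generalized Bayes minimax estimators were given by Lin and Tsai [6] for $m=1$ and by Tsukuma [17] for matrices. Yuasa and Kubokawa [18] obtained them in closed form.

Specifically, the estimator of [18] is
$$X-kX\{I+(1-k)S^{-1}U\}^{-1},\tag{1}$$
and it dominates $X$ when
$$0<\frac{k}{1-k}\le\frac{2(|p-m|-1)}{n-p+2\min(m,p)+1}.\tag{2}$$
For $p>m$ the dominance also holds for the matrix loss.

The priors in [6, 17, 18] are improper. To our knowledge, for $p\ge2$ no proper Bayes minimax estimator was known, and no explicit estimator dominating $X$ was known to be admissible, even when $m=1$.

## 2. New results

**Main Theorem.** *In each of the following cases there is an explicit admissible estimator whose risk is strictly less than $mp$ at every $(\Theta,\Sigma)$.*

1. *$m>3p+1$ and $n>3p-1+8p^2/(m-3p-1)$. The estimator has a closed form and is proper Bayes.*
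2. *$p>3m+1$ and $n\ge7p^2/(p-3m-1)$. The estimator has a closed form, is proper Bayes, and also dominates $X$ for the matrix loss.*
3. *$m=1$, $p\ge3$ and $n\ge6p$. The estimator has a closed form.*
4. *$mp\ge3$ and $n\ge65\big(2p+\min\{mp+1,\,32(m+p+1)\}\big)$. The estimator involves only one-dimensional integrals, and is proper Bayes if $mp\ge5$.*

*Consequently there is an absolute constant $C$ such that, for all $n\ge Cp$, an explicit admissible estimator dominates $X$ if $mp\ge3$, and a proper Bayes estimator dominates $X$ if $mp\ge5$.*

Case 4 includes square and nearly square matrices, for which (2) is empty.

### The estimators

Fix $\nu>0$, $\mu,\kappa\ge0$, $\varepsilon\in\{0,1\}$, and a finite nonzero measure $w$ on $(0,1]$. Put
$$T_\lambda=S+\lambda U+\varepsilon I,\qquad Q=T_\lambda^{-1},\qquad R=(S+I)^{-1},\qquad P=\mu S^{-1}+\kappa R.$$
Let $\langle\cdot\rangle$ denote the average over $\lambda$ under the probability measure proportional to $|T_\lambda|^{-\nu/2}w(d\lambda)$. Define
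$$A=\nu\langle\lambda Q\rangle,\quad H=\nu\langle Q\rangle+P,\quad J=H^{-1},\quad G=XAJ,\quad \delta=X-G.\tag{3}$$

If $w$ is the unit mass at $1$, then $AJ=(A^{-1}+P^{-1})^{-1}P^{-1}$, so (3) has the closed form
$$\boxed{\ \delta=X-X(U+S+\varepsilon I+V)^{-1}V,\qquad V=\nu\{\mu S^{-1}+\kappa(S+I)^{-1}\}^{-1}.\ }\tag{4}$$

Propriety of the prior is governed by the condition
$$\begin{gathered}\mu,\kappa\in\{0\}\cup(p-1,\infty),\qquad \nu>m+p-1,\\ \mu+(1-\varepsilon)(\nu-m)<n-p+1,\qquad \nu+\mu+\kappa>n+m+p-1.\end{gathered}\tag{P}$$

**Theorem 1.** *Let $n\ge p$, $\nu,\mu>0$ and $\kappa\ge0$, and let $\delta$ be the estimator (4).*

*(a) If $\nu(n+p+1)\le2\mu(m-p-1)$, then $E\operatorname{tr}L(\delta)<mp$ everywhere.*

*(b) If $\varepsilon=0$ and*
$$\nu(n+p+1)+2\mu\le\frac{2(p-m)(\nu+\mu)^2}{\nu+\mu+\kappa},$$
*then $E L(\delta)\prec pI_m$ everywhere.*

*(c) If (P) holds, then $\delta$ is proper Bayes and admissible.*

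*(d) If $m=1$, $\varepsilon=0$, $\nu>p-2$, $p<\nu+\mu<n-p+2$ and $\nu+\mu+\kappa>n+p$, then $\delta$ is admissible.*

For $\kappa=\varepsilon=0$, the estimator (4) is (1) with $k=\nu/(\nu+\mu)$, and parts (a) and (b) reduce exactly to (2). Thus Theorem 1 contains the minimaxity theorem for (1) as a special case.

**Theorem 2.** *Let $\delta$ be the estimator (3) with $\varepsilon=0$, $\mu>0$ and $w(d\lambda)=\lambda^{\alpha/2-1}d\lambda$, where $\alpha>0$. Put*
$$\theta=\min(\alpha,\nu),\qquad h_-=\nu+\mu-\theta,\qquad h_+=\nu+\mu+\kappa.$$
*If $n\ge3p+10$ and*
$$\frac{(n-3p-3)\alpha}{2h_-}+\frac{(p+1)(\alpha+2)}{\nu}+2\Big(1+\frac{\sqrt{\alpha\theta}}{h_-}\Big)^2<\frac{h_-}{h_+}\,m\Big(p-\frac{\alpha+2}{\nu}\Big),\tag{5}$$
*then $E\operatorname{tr}L(\delta)<mp$ everywhere. Under (P), $\delta$ is admissible if $\alpha>mp-2$, and proper Bayes if $\alpha>mp$.*

For example, the following choices give proper Bayes minimax estimators.

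| $(m,p,n)$ | Parameters | Result used |
|---|---|---|
| $(20,2,12)$ | $(\nu,\mu,\kappa,\varepsilon)=(22,10,2,1)$ | Theorem 1(a), (c) |
| $(1,10,120)$ | $(\nu,\mu,\kappa,\varepsilon)=(11,100,20,0)$ | Theorem 1(b), (c) |
| $(3,3,100)$ | $(\alpha,\nu,\mu,\kappa)=(9.1,97,3,6)$ | Theorem 2 |

The result on covariance estimation is Theorem 3 in Section 8.

**Scope.** We do not obtain admissible minimax estimators for every $n\ge p$. The constants in case 4 are crude, and our proof gives $C=12610$. The admissible estimators are not affine equivariant, and we do not claim that they dominate (1).

## 3. The prior and admissibility

We write the precision matrix as a sum, so that the marginal density factors. A related device appears in Kiefer and Schwartz's work on tests [5]. As in [15], we give up scale invariance to obtain a proper prior.

For $s>p-1$, let $\rho_s(dK)\propto|K|^{(s-p-1)/2}dK$ on the positive definite cone. Let $\rho_0$ be the unit mass at $0$. Normalize so that
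$$\int e^{-\operatorname{tr}(KB)/2}\rho_s(dK)=|B|^{-s/2}\qquad(B\succ0).$$

Assume $\nu>p-1$ and $\mu,\kappa\in\{0\}\cup(p-1,\infty)$. Let $\omega=(\lambda,K_1,K_2,K_3)$ and $K=K_1+K_2+K_3$. Given $\omega$, set
$$\Sigma=K^{-1},\qquad \Theta\sim N_{m\times p}\big(0,\ I_m\otimes\{(\lambda K_1)^{-1}-K^{-1}\}\big).$$
The covariance is positive semidefinite because $\lambda K_1\preceq K$. Give $\omega$ the measure $\Pi=\lambda^{-mp/2}w(d\lambda)\otimes\Pi_0$, where
$$d\Pi_0=|K_1|^{-m/2}|K|^{-n/2}e^{-\operatorname{tr}(\varepsilon K_1+K_3)/2}\rho_\nu(dK_1)\rho_\mu(dK_2)\rho_\kappa(dK_3).$$

Given $\omega$, the observations are independent, with $X\sim N(0,I_m\otimes(\lambda K_1)^{-1})$ and $S\sim W_p(n,K^{-1})$. The determinant factors in their densities cancel those in $\Pi$. The marginal density is therefore
$$\bar M=\text{const}\cdot|S|^{(n-p-1)/2}M,\qquad M=|S|^{-\mu/2}|S+I|^{-\kappa/2}\int|T_\lambda|^{-\nu/2}w(d\lambda).\tag{6}$$

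Given $(X,S,\lambda)$, the matrices $K_1,K_2,K_3$ are Wishart (or zero), with means $\nu Q$, $\mu S^{-1}$ and $\kappa R$. Hence
$$E[\lambda K_1\mid X,S]=A,\qquad E[K\mid X,S]=H.\tag{7}$$
Also, for all parameter values allowed in (3), direct differentiation of $M$ gives
$$d\log M=-\operatorname{tr}(XA\,dX^\top)-\tfrac12\operatorname{tr}(H\,dS).\tag{8}$$
In particular, $\delta$ is determined by $M$, and is unchanged if $M$ is multiplied by a constant.

**Lemma 1.** *Assume (P). If $\int\lambda^{1-mp/2}w(d\lambda)<\infty$, then $\delta$ is admissible. If $\int\lambda^{-mp/2}w(d\lambda)<\infty$, it is also proper Bayes.*

*Proof.* We first show that $\Pi_0$ is finite. By Tonelli's theorem, its mass is $\iint\bar M\,dX\,dS$, computed with $w$ equal to the unit mass at $1$. We use the matrix $t$ and matrix beta integrals:
$$\int|B+X^\top X|^{-\nu/2}dX=\text{const}\cdot|B|^{(m-\nu)/2}\qquad(\nu>m+p-1),$$
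$$\int_{S\succ0}|S|^{(s-p-1)/2}|I+S|^{-(s+t)/2}dS<\infty\qquad(s,t>p-1).$$
Integrating out $X$ leaves the second integral with
$$s=n-\mu-(1-\varepsilon)(\nu-m),\qquad t=\nu+\mu+\kappa-n-m.$$
Both exceed $p-1$ by (P). So $\Pi_0$ is finite, and $\Pi$ is finite under the second hypothesis of the lemma.

Next put $\delta_\omega=E[\Theta\mid X,S,\omega]=X-\lambda XK_1K^{-1}$. For any estimator $\delta'$,
$$E[\operatorname{tr}L(\delta')\mid\omega]=c(\omega)+r(\omega,\delta'),\qquad r(\omega,\delta')=E\big[\operatorname{tr}(\delta'-\delta_\omega)K(\delta'-\delta_\omega)^\top\mid\omega\big],$$
where $c(\omega)\le mp$ does not depend on $\delta'$. By (7),
$$\delta=E[\delta_\omega K\mid X,S]\;E[K\mid X,S]^{-1},$$
so $\delta$ is the (generalized) Bayes estimator. Completing the square gives
$$\int r(\omega,\delta')\,d\Pi=\int r(\omega,\delta)\,d\Pi+\iint\operatorname{tr}\{(\delta'-\delta)H(\delta'-\delta)^\top\}\bar M\,dX\,dS.\tag{9}$$

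Now $r(\omega,X)=m\lambda\operatorname{tr}(K_1K^{-1})\le mp\lambda$, which is $\Pi$-integrable under the first hypothesis. Taking $\delta'=X$ in (9) shows that $\int r(\omega,\delta)\,d\Pi<\infty$.

Suppose the risk of $\delta'$ is everywhere at most that of $\delta$. Then $r(\omega,\delta')\le r(\omega,\delta)$ for all $\omega$, so the last integral in (9) vanishes. Since $H\succ0$ and $\bar M>0$, we get $\delta'=\delta$ almost everywhere. The two risk functions are therefore equal. ∎

The last step is the classical uniqueness argument for Bayes rules, applied to the excess risk $r$. Its integrability hypothesis plays the role of the growth condition in [3].

## 4. A risk identity

For a symmetric matrix $B$ and $z\in\mathbb R^p$, put
$$b(B,z)=z^\top Bz\,\operatorname{tr}(BJ)+z^\top BJBz.$$
For a vector or matrix function of $\lambda$, let $\operatorname{Var}$ denote the sum of the variances of its entries under $\langle\cdot\rangle$.

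**Lemma 2.** *Let $\mu>0$. Assume that $w$ is the unit mass at $1$, or that $n\ge p+10$. For a unit vector $a\in\mathbb R^m$, put $x=X^\top a$, $g=G^\top a$ and $z=\lambda x-g$. Then $E[a^\top L(\delta)a]=p+2E\Delta_a$, where*
$$\begin{aligned}\Delta_a={}&\frac{n-p-1}{2}\,g^\top S^{-1}g+\mu\,b(S^{-1},g)+\kappa\,b(R,g)\\&+\nu\langle b(Q,z)\rangle-\operatorname{tr}(AJ)+\nu^2\operatorname{Var}(J^{1/2}Qz).\end{aligned}\tag{10}$$

*Proof.* We use the Stein and Stein–Haff identities [13, 4] in their Gaussian form. Write $S=N^\top N$ with $N\sim N_{n\times p}(0,I_n\otimes\Sigma)$, and let $Y$ be the matrix obtained by stacking $X$ on $N$. The identity
$$E\operatorname{tr}\{(Y-EY)\Sigma^{-1}\Phi^\top\}=E\operatorname{div}\Phi\tag{11}$$
holds if $\Phi(Y)$ is smooth outside an algebraic set of codimension at least two, and $\Phi$ and its first derivatives are integrable. Indeed, almost every coordinate line misses such a set, so Stein's one-dimensional lemma applies.

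**Step 1: regularity.** We will apply (11) to $ag^\top$ in the $X$ block and to $NS^{-1}gg^\top$ in the $N$ block. Recall that for a nondegenerate Gaussian $l\times p$ matrix with $l\ge p$, the rank-deficient set has codimension $l-p+1$. Its least singular value satisfies $E\sigma_{\min}^{-r}<\infty$ for $0<r<l-p+1$.

Suppose first that $w$ is the unit mass at $1$. Put
$$D=(T_1+V)^{-1},\qquad \Gamma=\nu(NN^\top+I)\{(\mu+\kappa)NN^\top+\mu I\}^{-1}.$$
The matrix $\Gamma$ is positive definite, smooth and bounded, with polynomially bounded derivatives. We have
$$V=N^\top\Gamma N,\qquad G=(XDN^\top)\Gamma N,\qquad NS^{-1}G^\top=\Gamma(NDX^\top).$$
Both fields are thus polynomials in $N$, $\Gamma$ and $YDY^\top$.

Moreover, $D^{-1}=Y^\top\Lambda Y+\varepsilon I$ with $\Lambda=\operatorname{diag}(I_m,I_n+\Gamma)\succeq I$. Hence $\|YD^{1/2}\|_{\rm op}\le1$ and $\|D^{1/2}\|_{\rm op}\le\sigma_{\min}(Y)^{-1}$. By the product rule, the fields and their derivatives are bounded by a polynomial in $\|Y\|$ times $1+\sigma_{\min}(Y)^{-1}$. Since $m+n-p+1\ge2$, Hölder's inequality shows that (11) applies.

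For general $w$, we have $Q,R\preceq S^{-1}$ and $J\preceq S/\mu$. Put $\chi=1+\|S^{-1}\|$. Up to polynomial factors in $\|Y\|$, the matrices $A$ and $G$ are $O(\chi)$, the derivatives of $A,H,J$ are $O(\chi^2)$, and those of $G$ are $O(\chi^3)$. The fields and their derivatives are therefore $O(\chi^5)$. This suffices when $n-p+1>10$.

**Step 2: integration by parts.** For $v\in\mathbb R^p$, define the following direction in $(X,S)$-space:
$$\xi(v)=(av^\top,\ -gv^\top-vg^\top).$$
Let $e_j$ be the coordinate vectors, and let $\partial$ denote a directional derivative. Using $dS=dN^\top N+N^\top dN$, we find
$$\operatorname{div}_X(ag^\top)=\sum_j\partial_{(ae_j^\top,\,0)}\,g_j,$$
$$\operatorname{div}_N(NS^{-1}gg^\top)=(n-p-1)g^\top S^{-1}g+2\sum_j\partial_{(0,\ ge_j^\top+e_jg^\top)}\,g_j.$$
By (11), their expectations are $E[a^\top(X-\Theta)\Sigma^{-1}g]$ and $E[g^\top\Sigma^{-1}g]$, respectively. Expanding the loss gives
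$$E[a^\top L(\delta)a]=p+E\Big[(n-p-1)g^\top S^{-1}g-2\sum_j\partial_{\xi(e_j)}g_j\Big].\tag{12}$$

**Step 3: the Hessian of $\log M$.** Since $GH=XA$, equation (8) shows that $d\log M[\xi(v)]=0$ identically. Differentiating this identity in the direction $\xi(v)$ gives
$$d^2\log M[\xi(v),\xi(v)]=-v^\top H\,\partial_{\xi(v)}g.$$
Let $v_1,\dots,v_p$ be the columns of $J^{1/2}$ at the point under consideration. The map $v\mapsto\partial_{\xi(v)}g$ is linear, and $\sum_jv_jv_j^\top H=I$. Therefore
$$-\sum_j\partial_{\xi(e_j)}g_j=\sum_jd^2\log M[\xi(v_j),\xi(v_j)].\tag{13}$$

Along the straight line $(X,S)+t\xi(v)$, the matrix $T_\lambda$ becomes $T_\lambda+t(zv^\top+vz^\top)+\lambda t^2vv^\top$. At $t=0$, the function $\ell=-\frac12\log|T_\lambda|$ thus has
$$\ell'=-z^\top Qv,\qquad \ell''=-\lambda v^\top Qv+(z^\top Qv)^2+(z^\top Qz)(v^\top Qv).$$
Also $(\log\int e^{\nu\ell}dw)''=\nu\langle\ell''\rangle+\nu^2\operatorname{Var}(\ell')$. Summing over $v=v_j$ gives the second line of (10).

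The same calculation with $\lambda=0$ shows that the factors $|S|^{-\mu/2}$ and $|S+I|^{-\kappa/2}$ contribute $\mu b(S^{-1},g)$ and $\kappa b(R,g)$. Substituting into (13) and (12) completes the proof. ∎

## 5. Proof of Theorem 1

Here $\lambda=1$, so the variance in (10) vanishes, $A=\nu Q$ and $H=A+P$. With $D=(T_1+V)^{-1}$, we have $AJ=DV$ and $PJA=\nu D$. Put
$$t=\operatorname{tr}(AJ)=\operatorname{tr}(DV),\qquad \zeta=\frac{g^\top Pg}{\nu}=x^\top DVDx,\qquad q=1-x^\top Dx.$$
Then $0<t<p$. Also $q>0$, because $U\prec D^{-1}$ implies $XDX^\top\prec I$.

The matrices $S^{-1}$, $R$ and $P$ commute, and $R\preceq S^{-1}$. Since $J\preceq P^{-1}$,
$$\mu S^{-1}JS^{-1}+\kappa RJR\preceq(\mu S^{-2}+\kappa R^2)P^{-1}\preceq S^{-1}.$$
Together with $\operatorname{tr}(PJ)=p-t$, this gives
$$\mu b(S^{-1},g)+\kappa b(R,g)\le(p-t+1)\,g^\top S^{-1}g.$$

Next, $(A+P)g=Ax$ implies $Az=Pg$. Hence
$$z^\top Az=x^\top Pg-g^\top Pg=\nu(1-q-\zeta),\qquad z^\top AJAz=g^\top PJPg\le\nu\zeta.$$
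It follows that $\nu b(Q,z)-t\le\zeta-t(q+\zeta)$.

Finally, $g^\top S^{-1}g\le\nu\zeta/\mu$ and $(n+p+1)/2>t$. Inserting these bounds into (10) yields
$$\Delta_a\le\Big(\frac{\nu(n+p+1)}{2\mu}+1\Big)\zeta-t\Big(q+\frac{\nu+\mu}{\mu}\,\zeta\Big).\tag{14}$$

**(a)** Sum (14) over an orthonormal basis of vectors $a\in\mathbb R^m$. Since $U\prec D^{-1}$,
$$\sum_a\zeta=\operatorname{tr}(VDUD)\le t,\qquad \sum_aq=m-\operatorname{tr}(DU)>m-p.$$
Dropping the nonpositive term containing $t\zeta$, we obtain
$$\sum_a\Delta_a<t\Big(\frac{\nu(n+p+1)}{2\mu}+1-(m-p)\Big)\le0.$$
Lemma 2 gives the claim.

**(b)** The hypothesis forces $p>m$. Put $W=S+V$, so that $D^{-1}=U+W$. From $\mu S^{-1}\preceq P\preceq(\mu+\kappa)S^{-1}$ we get
$$\frac{\nu}{\nu+\mu+\kappa}\,W\preceq V\preceq\frac{\nu}{\nu+\mu}\,W.$$
Let $\Omega=XDX^\top\prec I_m$. Then $\operatorname{tr}(DW)=p-\operatorname{tr}\Omega>p-m$ and $XDWDX^\top=\Omega-\Omega^2\prec I-\Omega$. Therefore
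$$t>\frac{\nu(p-m)}{\nu+\mu+\kappa},\qquad q>\frac{\nu+\mu}{\nu}\,\zeta.$$
Substitution into (14) gives
$$\Delta_a<\frac{\zeta}{2\mu}\Big(\nu(n+p+1)+2\mu-\frac{2(p-m)(\nu+\mu)^2}{\nu+\mu+\kappa}\Big)\le0.$$
This holds for every unit vector $a$, so $EL(\delta)\prec pI_m$.

**(c)** This is Lemma 1.

**(d)** For $m=1$, we have $|S+\lambda U|=|S|(1+\lambda f)$ with $f=XS^{-1}X^\top$. We use the beta integral that underlies the closed form in [8]:
$$\int_0^1(1+\lambda f)^{-(\nu+\mu)/2}\lambda^{\nu/2-1}(1-\lambda)^{\mu/2-1}d\lambda=\mathrm B(\nu/2,\mu/2)\,(1+f)^{-\nu/2}.$$
It shows that, up to a constant, the same function $M$ arises from the parameters $(\nu+\mu,0,\kappa)$ and the measure
$$w(d\lambda)=\lambda^{\nu/2-1}(1-\lambda)^{\mu/2-1}d\lambda.$$
By (8), the estimator is also the same. The new parameters satisfy (P), since the hypotheses imply $\kappa>2p-2$. Finally, $\int\lambda^{1-p/2}w(d\lambda)<\infty$ because $\nu>p-2$. Lemma 1 gives admissibility. ∎

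## 6. Proof of Theorem 2

The statements about admissibility and propriety follow from Lemma 1. It remains to show that $\sum_a\Delta_a<0$ at every point with $X\ne0$, where the sum is over an orthonormal basis.

**Normalization.** At a fixed point, choose $\Xi$ with $\Xi^\top S\Xi=I$ and $\Xi^\top U\Xi=F=\operatorname{diag}(f_j)$. Make the following replacements:

* $X,G$ by $X\Xi,G\Xi$;
* each of $S^{-1},R,Q,P,A,H$ by $\Xi^{-1}(\cdot)\Xi^{-\top}$;
* $J$ by $\Xi^\top J\Xi$.

Every term of (10) is unchanged, as are the relations (3). We may therefore assume
$$S=I,\qquad U=F,\qquad 0\prec R\preceq I,\qquad Q=\operatorname{diag}(q_j),\quad q_j=(1+\lambda f_j)^{-1}.$$
Put $\tau=\sum_j(1-q_j)=\lambda\operatorname{tr}(FQ)$ and $\rho=\nu\langle\lambda\rangle>0$. The matrix $A$ is diagonal, and $A\preceq\rho I$. Norms below are Frobenius norms.

**Two moment bounds.** The variable $u=\log\lambda\in(-\infty,0]$ has density proportional to $e^{-\psi(u)}$, where
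$$\psi'=\frac{\nu\tau-\alpha}{2},\qquad \psi''=\frac\nu2\sum_jq_j(1-q_j)>0.$$
For $i=0,1$, we have $\int_{-\infty}^0(e^{iu-\psi})'\,du\ge0$. Hence
$$\nu\langle\tau\rangle\le\alpha,\qquad \nu\langle\lambda\tau\rangle\le\frac{\alpha+2}{\nu}\,\rho.\tag{15}$$
In particular $\nu\langle1-q_j\rangle\le\theta$, so $h_-I\preceq H\preceq h_+I$.

Let $\gamma=\operatorname{tr}(GHG^\top)$. Since $\operatorname{tr}(FA)=\nu\langle\tau\rangle$,
$$\|G\|^2\le\frac{\gamma}{h_-},\qquad \gamma=\operatorname{tr}(XAJAX^\top)\le\frac{\operatorname{tr}(FA^2)}{h_-}\le\frac{\alpha\rho}{h_-}.\tag{16}$$

**The quadratic terms.** If $0\preceq B\preceq I$, then $b(B,z)\le(p+1)z^\top Bz/h_-$. Put $Z=\lambda X-G$. Using $XA=GH$, we find
$$\operatorname{tr}(GPG^\top)+\nu\langle\operatorname{tr}(ZQZ^\top)\rangle=\nu\langle\lambda\tau\rangle-\gamma.$$
By (15) and (16), the first four terms of (10), summed over $a$, are at most
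$$\frac{n-3p-3}{2h_-}\,\gamma+\frac{p+1}{h_-}\,\nu\langle\lambda\tau\rangle\le\frac{\rho}{h_-}\Big(\frac{(n-3p-3)\alpha}{2h_-}+\frac{(p+1)(\alpha+2)}{\nu}\Big).\tag{17}$$

**The negative term.** By (15),
$$m\operatorname{tr}(AJ)\ge\frac{m\{p\rho-\nu\langle\lambda\tau\rangle\}}{h_+}\ge\frac{m\rho}{h_+}\Big(p-\frac{\alpha+2}{\nu}\Big).\tag{18}$$

**The variance.** We use the one-dimensional Brascamp–Lieb inequality [2]: for smooth $\phi$ with $\phi$ and $\phi'$ bounded,
$$\operatorname{Var}(\phi)\le\big\langle\phi'^2/\psi''\big\rangle.$$
To verify it on our half-line, center $\phi$ and set $y(u)=e^{\psi(u)}\int_{-\infty}^u\phi e^{-\psi}$. Then $y$ is bounded and $y(0)=0$. Integration by parts gives
$$\langle\phi^2\rangle=-\langle y\phi'\rangle=\langle y'^2+\psi''y^2\rangle,$$
and the Cauchy–Schwarz inequality gives the claim.

Let $G_j$ be the $j$th column of $G$. Differentiating in $u$, we obtain
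$$\|(\lambda XQ)'\|^2=\lambda\sum_jq_j^3(1-q_j)\le\frac{2\psi''}{\nu}\,\lambda,$$
$$\|(GQ)'\|^2=\sum_j\|G_j\|^2q_j^2(1-q_j)^2\le\frac{2\psi''}{\nu}\sum_j\|G_j\|^2(1-q_j).$$
Applying the variance inequality entry by entry gives
$$\nu^2\operatorname{Var}(\lambda XQ)\le2\rho,\qquad \nu^2\operatorname{Var}(GQ)\le2\theta\|G\|^2\le\frac{2\alpha\theta\rho}{h_-^2}.$$
By the triangle inequality in $L^2$,
$$\sum_a\nu^2\operatorname{Var}(J^{1/2}Qz)\le\frac{\nu^2\operatorname{Var}(ZQ)}{h_-}\le\frac{2\rho}{h_-}\Big(1+\frac{\sqrt{\alpha\theta}}{h_-}\Big)^2.\tag{19}$$

By (17)–(19), $\sum_a\Delta_a$ is at most $\rho/h_-$ times the left side of (5) minus its right side. This is negative. ∎

## 7. Proof of the Main Theorem

In cases 1–3, the parameters depend on a small $\eta>0$. By continuity, it suffices to check that the dominance inequality is strict at $\eta=0$.

**Case 1.** Take $\varepsilon=1$ and
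$$\nu=m+p-1+\eta,\qquad \mu=n-p+1-\eta,\qquad \kappa=p.$$
Then (P) holds. At $\eta=0$, the right side minus the left side in Theorem 1(a) equals
$$(m-3p-1)(n-3p+1)-8p^2>0.$$

**Case 2.** Take $\varepsilon=0$ and
$$\nu=m+p-1+\eta,\qquad \mu=n-2p+2-2\eta,\qquad \kappa=2p-2+2\eta.$$
Then (P) holds. Use $(\nu+\mu)^2/(\nu+\mu+\kappa)>\nu+\mu-\kappa$. At $\eta=0$, the right side minus the left side in Theorem 1(b) exceeds
$$n(p-3m-1)-7p^2+m(7p-2m-7)+10p-3>0.$$

**Case 3.** Take $\varepsilon=0$ and
$$\nu=p-2+\eta,\qquad \mu=n-2p+4-2\eta,\qquad \kappa=2p-2+2\eta.$$
Theorem 1(d) applies. Put $s=n+p\ge7p$. At $\eta=0$, the right side minus the left side in Theorem 1(b) is
$$\varphi(s)=(p-2)s-8(p-1)^2+5p-6+\frac{8(p-1)^3}{s}.$$
For $p\ge3$ and $s\ge7p$, we have $\varphi'(s)\ge p-2-8p/49>0$. Also $7\varphi(7p)=p^2+25p-74-8/p>0$. Hence $\varphi(s)>0$.

**Case 4.** Put $d=mp$. Take $\alpha=d+0.1$ if $d\ge5$, and $\alpha=d-1.9$ if $d\in\{3,4\}$. Take
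$$\nu=32(m+p+1),\qquad \mu=n+m-p-\nu,\qquad \kappa=2p.$$
The hypothesis implies $n\ge65(m+1+2p)$. Hence $\mu>p-1$, $n\ge3p+10$, and (P) holds.

The hypothesis also implies $n\ge65(\theta+2p)$. Therefore
$$h_-\ge64(\theta+2p),\qquad n<h_+=h_-+\theta+2p\le\tfrac{65}{64}h_-.$$
Our choices also give
$$\frac\alpha2+2\le0.91d,\qquad \alpha\le1.02d,\qquad \alpha+2\le1.42d,\qquad 1\le\frac\alpha\theta\le\frac d3.$$
It follows that
$$\frac{(n-3p-3)\alpha}{2h_-}\le\frac\alpha2+0.008d,\qquad \frac{(m+p+1)(\alpha+2)}{\nu}\le0.045d,$$
$$2\Big(1+\frac{\sqrt{\alpha\theta}}{h_-}\Big)^2\le2\Big(1+\frac{\sqrt{d/3}}{64}\Big)^2\le2+0.021d.$$
These three quantities sum to at most $0.984d<\frac{64}{65}d\le d\,h_-/h_+$. This implies (5), so Theorem 2 applies.

**The final assertion.** If $m\ge5p$, case 1 applies for $n\ge11p$. If $m<5p$, then $m+p+1\le6p$, and case 4 applies for $n\ge65\cdot194\,p=12610\,p$. ∎

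## 8. The covariance matrix when $m\ge p$

Consider Stein's loss $\operatorname{tr}(\widehat\Sigma\Sigma^{-1})-\log|\widehat\Sigma\Sigma^{-1}|-p$. Yuasa and Kubokawa [18, §§4.2 and 6] left open when their estimator
$$\widehat\Sigma_\nu=\{nS^{-1}+\nu(S+U)^{-1}\}^{-1}$$
dominates $S/n$ for $m\ge p$. In their notation, $m+c+1=n$ and $k_0=\nu/(n+\nu)$. They showed that the unbiased estimate of the risk difference is positive somewhere, so that estimate alone cannot prove dominance. For $p=1$, dominance conditions are given in [9, 7].

**Theorem 3.** *Let $m\ge p\ge2$, $n\ge p$ and $\nu>0$. If $\nu(\nu+m+n)\le2mp$, then $\widehat\Sigma_\nu$ has strictly smaller risk than $S/n$ everywhere.*

By (7), $\widehat\Sigma_\nu$ is generalized Bayes when $\nu>p-1$. Theorem 3 allows such values whenever $m(p+1)>(p-1)(n+p-1)$.

*Proof.* By equivariance, take $\Sigma=I$. Put
$$k=\frac{\nu}{n+\nu},\qquad \beta=1-k,\qquad \Psi=(S+\beta U)^{-1}S.$$
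Then $\widehat\Sigma_\nu=S(I-k\Psi)/n$. Let $t_1,\dots,t_p\in(0,1)$ be the eigenvalues of $\Psi$, and define the nonnegative quantities
$$s=\sum_it_i,\qquad u=\sum_it_i(1-t_i),\qquad v=\sum_it_i^2(1-t_i),\qquad B=s(p-s)+u.$$
With $S=N^\top N$, direct differentiation gives
$$\operatorname{div}_N(N\Psi)=ns+B,\qquad \operatorname{div}_X(X\Psi)=ms-B.$$
The derivative of $s$ is $-2v$ along $dX=X\Psi$, and $2(u-v)$ along $dN=N(I-\Psi)$.

The regularity argument of Lemma 2 applies with $\Lambda=\operatorname{diag}(\beta I_m,I_n)\succeq\beta I$. Applying (11) to $N\Psi$, $sN(I-\Psi)$ and $sX\Psi$ therefore gives
$$E\operatorname{tr}(S\Psi)=E[ns+B],\tag{20}$$
$$E[s\operatorname{tr}\{S(I-\Psi)\}]=E[ns(p-s)-sB+2(u-v)],\tag{21}$$
$$E[s\operatorname{tr}(U\Psi)]=E[ms^2-sB-2v]+E[s\operatorname{tr}(\Theta^\top X\Psi)].\tag{22}$$

We claim that the last term of (22) is nonnegative. The proof is the sign-change argument familiar from positive-part estimators [1].

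Write $X=OU^{1/2}$ with $O^\top O=I_p$. Let $r_i$ be orthonormal eigenvectors of $U^{1/2}S^{-1}U^{1/2}$, ordered to correspond to the $t_i$, and put $y_i=\operatorname{tr}(\Theta^\top Or_ir_i^\top U^{1/2})$. Then
$$\operatorname{tr}(\Theta^\top X)=\sum_iy_i,\qquad \operatorname{tr}(\Theta^\top X\Psi)=\sum_it_iy_i.$$
Given $(U,S)$, the matrix $O$ has density proportional to $\exp(\sum_iy_i)$ with respect to the uniform measure. That measure is invariant under $O\mapsto O(I-2r_ir_i^\top)$, which changes the sign of $y_i$ alone. Since $y_i\sinh y_i\ge0$, we get $E[y_i\mid U,S]\ge0$. This proves the claim.

Now $\beta U\Psi=S(I-\Psi)$. Combining (21) and (22), and using $n\ge2$, we obtain
$$\beta m\,E[s^2]\le E[ns(p-s)+2u-k(sB+2v)]\le n\,E[B].$$
Since $ps\le s^2+B$ and $n/\beta=n+\nu$, it follows that
$$E[B]\ge\frac{mp}{m+n+\nu}\,E[s]\ge\frac\nu2\,E[s].$$

For $0<t<1$, the power series of the logarithm gives $-\log(1-kt)-kt<k^2t/(2\beta)$. By (20), the risk of $\widehat\Sigma_\nu$ minus that of $S/n$ is therefore
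$$E\Big[-\frac knB+\sum_i\{-\log(1-kt_i)-kt_i\}\Big]<\frac kn\,E\Big[\frac\nu2s-B\Big]\le0.\qquad∎$$
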